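\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\def\op{\operatorname{op}}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ex{{\mathbb E}}
\def\Rd{{{\mathbb R}^d}}
\def\Rdd{{{\mathbb R}^{2d}}}
\def\H{{\mathcal H}}
\def\W{{\mathcal W}}
\def\Sc{{\mathcal S}}
\def\Err{{\mathcal E}}
\def\Pd{{\mathcal P}}

\title[The optimal accuracy of phase space densities]{The Optimal Accuracy of Phase Space Densities for Quantum Expectations}
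\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lasser, and Ohsawa approximated quantum expectations to second order in the semiclassical parameter $\eps$ by a combination of spectrograms, and Keller extended the construction to every order $N$. We prove sharp forms of these results. In dimension $d<2N$ the error is $O(\eps^N)$ if and only if the $N$th power of the Laplacian of the symbol is bounded. In all dimensions we obtain an explicit bound with the optimal leading constant. For fixed $\eps$ the densities converge to the Wigner function as $N\to\infty$, in every $L^p$ space that contains it. For symbols of class $C^s$ the worst-case error is of exact order $\eps^{\min(N,s/2)}N^{-(s-d)/2}$ if $s>d$, and it is infinite if $s\le d$. Finally, for all values of $\eps$, $s$, and $\delta$, we determine up to constants the best accuracy that any density with negative mass at most $\delta$ can achieve.
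\end{abstract}

\maketitle

\section{Introduction}

A quantum system with $d$ degrees of freedom is described by a normalized wave function $\psi\in L^2(\Rd)$, and many quantities of physical interest are expectation values of Weyl quantized operators $\op(a)$. In molecular quantum dynamics the dimension is high, and the quantization involves a small parameter $\eps>0$. The Wigner function
\[
\W_\psi(q,p)=(2\pi\eps)^{-d}\int_\Rd\overline\psi(q+\tfrac y2)\,\psi(q-\tfrac y2)\,\e^{\i y\cdot p/\eps}\,\d y
\]
turns these expectations into phase space integrals,
\[
\langle\psi,\op(a)\psi\rangle=\int_\Rdd a(z)\W_\psi(z)\,\d z .
\]
One would like to compute them by Monte Carlo quadrature, but $\W_\psi$ usually changes sign and need not be integrable. One therefore looks for a substitute of the form
\begin{equation}\label{eq:difference}
\nu=(1+\delta)\nu_1-\delta\nu_2
\end{equation}
with two probability densities $\nu_1,\nu_2$. The weight $\delta\ge0$ governs the statistical error.

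Keller, Lasser, and Ohsawa \cite{KLO16} proposed the density $\mu_\psi=\H_\psi-\frac\eps4\Delta\H_\psi$, where $\H_\psi$ is the Husimi function. It has the form \eqref{eq:difference} with $\delta=d/2$. Their main result \cite[Theorem~3.2]{KLO16} says that it reproduces the expectations of Schwartz symbols up to $O(\eps^2)$, uniformly in $\psi$; see also the review \cite[\S6]{LL20}. Keller \cite[Theorem~1]{K19} then showed that all the densities
\begin{equation}\label{eq:muN}
\mu^N_\psi=\sum_{j=0}^{N-1}\frac1{j!}\left(-\frac\eps4\Delta\right)^j\H_\psi,\qquad N\ge1,
\end{equation}
are combinations of Hermite spectrograms, and that their error
\[
\Err_N(a,\psi)=\langle\psi,\op(a)\psi\rangle-\int_\Rdd a(z)\mu^N_\psi(z)\,\d z
\]
is $O(\eps^N)$. In both papers the constant comes from the Calder\'on--Vaillancourt theorem. It depends on $d$ and $N$ in an unspecified way, and in \cite[Lemma~1]{K19} it involves derivatives of $a$ up to order $2N+2\lceil d/2\rceil+2$. On the basis of examples, Keller suggested that the expansion might converge strongly as $N\to\infty$ for particular states and observables \cite[\S2.5 and \S4.1]{K19}.

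Our first result identifies the constant. For the density $\mu_\psi=\mu^2_\psi$ in dimension $d\le3$ it reads
\begin{equation}\label{eq:intro1}
\frac{\|\Delta^2a\|_\infty}{32}\;\le\;\sup_{0<\eps\le1}\;\sup_{\|\psi\|=1}\frac{|\Err_2(a,\psi)|}{\eps^2}\;\le\;\frac{\|\Delta^2a\|_\infty}{8(4-d)}
\end{equation}
for every real tempered distribution $a$. Thus second order accuracy holds if and only if $\Delta^2a$ is bounded. For $d\ge4$ no bound in terms of four derivatives exists. For all $d$ and $N$, Theorem~\ref{thm:explicit} gives an explicit estimate whose leading term $\eps^N\|\Delta^Na\|_\infty/(4^NN!)$ is optimal for each individual symbol.

Our second result concerns large $N$. For symbols in the unit ball of the H\"older space $C^s$ with $s>d$, Theorem~\ref{thm:rate} states that
\begin{equation}\label{eq:intro2}
\sup_{a,\psi}|\Err_N(a,\psi)|\asymp\eps^{\min(N,s/2)}N^{-(s-d)/2},\qquad \sup_\psi\|\mu_\psi^N\|_1\asymp N^{d/2},
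\end{equation}
uniformly in $0<\eps\le1$ and $N\ge1$. For $s\le d$ the first supremum is infinite. The asymptotic expansion is therefore a convergent one. Theorem~\ref{thm:strong} answers Keller's question for all states: $\mu^N_\psi\to\W_\psi$ in $L^p$ if and only if $\W_\psi\in L^p$.

It remains to ask whether some other density could do better. Let $E_s(\eps,\delta)$ be the smallest worst-case error on the unit ball of $C^s$ that densities of the form \eqref{eq:difference} can achieve, with no restriction on how they depend on $\psi$. Our third result, Theorem~\ref{thm:optimal}, shows that $E_s=\infty$ for $s\le d$, while for $s>d$
\begin{equation}\label{eq:intro3}
E_s(\eps,\delta)\asymp\eps^{s/2}\cdot
\begin{cases}
(\delta+\eps^2)^{-\max(s-4,0)/4},&0\le\delta\le1,\\[1mm]
\delta^{-(s-d)/d},&\delta\ge1.
\end{cases}
\end{equation}
Comparing with \eqref{eq:intro2}, we see that for $N\ge s/2$ the densities $\mu^N_\psi$ are optimal, up to a constant, among all densities obeying the same $L^1$ bound. For small weights there is a threshold at $\delta=\eps^2$. A weight $\eps^\theta$ with $\theta<2$ permits accuracy to all orders in $\eps$, whereas a weight $O(\eps^2)$ permits only second order.

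The upper bounds rest on a reciprocity formula for Gaussian smoothings of the Wigner function, Proposition~\ref{prop:reciprocity}. It exploits the symmetry that underlies Janssen's interference formula \cite{J82}, and it yields an $L^1$ estimate that is sharp up to a universal factor in all dimensions. Two features of our results have classical origins. The critical number $d$ of derivatives is known from the $L^2$ boundedness of Weyl operators, see Boulkhemair \cite{B99}. For $\delta\le1$ we use the Fefferman--Phong inequality \cite{FP78,Bo99,LM07}, and the upper bound at $\delta=0$ is essentially its dual form.

\subsection{Outline}
In \S\ref{sec:psd} we fix the notation and prove the reciprocity formula. The explicit error bound follows in \S\ref{sec:constant}. The examples of \S\ref{sec:examples} provide lower bounds. We study the limit $N\to\infty$ in \S\ref{sec:expansion} and prove \eqref{eq:intro3} in \S\ref{sec:optimal}.

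\section{Smoothed phase space distributions}\label{sec:psd}

\subsection{Wigner and Husimi functions}
The facts in this subsection can be found in \cite[Chapters~1 and~2]{F89}. Inner products are antilinear in the first argument. For $z=(q,p)$ and $z'=(q',p')$ we write $\Omega(z,z')=q\cdot p'-p\cdot q'$ and
\[
T_z\psi(x)=\e^{\i p\cdot(x-q/2)/\eps}\psi(x-q),\qquad \psi_-(x)=\psi(-x).
\]
The $\eps$-scaled Hermite functions are denoted by $\varphi_k$, $k\in\N^d$. In particular $\varphi_0(x)=(\pi\eps)^{-d/4}\e^{-|x|^2/2\eps}$, and $g_z=T_z\varphi_0$ is the Gaussian wave packet with center $z$. We have the covariance property $\W_{T_z\psi}=\W_\psi(\cdot-z)$, the formula
\begin{equation}\label{eq:parity}
\W_\psi(z)=(\pi\eps)^{-d}\langle T_{2z}\psi_-,\psi\rangle,
\end{equation}
and the orthogonality relation
\begin{equation}\label{eq:orth}
\int_\Rdd\langle T_z\phi_1,\psi_1\rangle\langle\psi_2,T_z\phi_2\rangle\,\d z=(2\pi\eps)^d\langle\phi_1,\phi_2\rangle\langle\psi_2,\psi_1\rangle .
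\end{equation}
Hence $\psi\mapsto\W_\psi$ is continuous from $L^2$ to $L^2\cap L^\infty$. The Hilbert--Schmidt norm of $\op(a)$ equals $(2\pi\eps)^{-d/2}\|a\|_2$.

For $\tau>0$ we set
\[
G_\tau(z)=(\pi\tau\eps)^{-d}\e^{-|z|^2/\tau\eps},\qquad \W^\tau_\psi=\W_\psi*G_\tau,\qquad L=-\tfrac\eps4\Delta .
\]
Convolution with $G_\tau$ is the operator $\e^{-\tau L}$, so that $G_\tau*G_\sigma=G_{\tau+\sigma}$. The functions $\W_\psi^\tau$ are the distributions of Cahill and Glauber \cite{CG69}, and
\[
\W^1_\psi(z)=\H_\psi(z)=(2\pi\eps)^{-d}|\langle g_z,\psi\rangle|^2
\]
is the Husimi function. Consequently, for $\tau\ge1$ the function $\W^\tau_\psi$ is nonnegative and has integral $\|\psi\|^2$.

\subsection{A reciprocity formula}
For $\tau<1$ the function $\W^\tau_\psi$ may oscillate. Its local mean square is nevertheless determined by the nonnegative function $\W_\psi^{1/\tau}$.

\begin{proposition}\label{prop:reciprocity}
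Let $\psi\in L^2(\Rd)$, $0<\tau<1$, and $\sigma=\frac12(\tau^{-1}-\tau)$. Then
\[
(\W^\tau_\psi)^2*G_\sigma=\tau^{-d}\,\big(\W^{1/\tau}_\psi\big)^2 .
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\psi\in\Sc(\Rd)$. For any $\tau>0$ put
\[
F_\tau(z)=\int_\Rdd\W_\psi(z+u)\W_\psi(z-u)G_{\tau/2}(u)\,\d u .
\]
Write $(\W_\psi*G_\tau)^2$ as a double integral and substitute $z+u$ and $z-u$ for the two variables. The Jacobian is $4^d$, and $G_\tau(v+u)G_\tau(v-u)=4^{-d}G_{\tau/2}(v)G_{\tau/2}(u)$. Therefore
\begin{equation}\label{eq:square}
(\W^\tau_\psi)^2=G_{\tau/2}*F_\tau .
\end{equation}

We claim that $F_\tau=\tau^{-d}F_{1/\tau}$. By covariance it suffices to check this at $z=0$. Let $u=(x,\xi)$, and insert the integrals that define $\W_\psi(u)$ and $\W_\psi(-u)$, with integration variables $2(c+y)$ and $2(c-y)$, respectively. The oscillatory factors combine to $\e^{4\i y\cdot\xi/\eps}$, and the Gaussian integral over $\xi$ turns this factor into $\e^{-2\tau|y|^2/\eps}$. With a constant $C$ that depends only on $d$ and $\eps$, we obtain
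\begin{equation}\label{eq:quartic}
\begin{split}
\tau^{d/2}F_\tau(0)=C\int_{\R^{3d}}&\overline\psi(c+x+y)\,\overline\psi(c-x-y)\,\psi(-c+x-y)\,\psi(-c-x+y)\\
&\times\exp\!\big(-\tfrac2\eps(\tau^{-1}|x|^2+\tau|y|^2)\big)\,\d c\,\d x\,\d y .
\end{split}
\end{equation}
The product of the four wave functions is symmetric in $x$ and $y$. Hence the right hand side is invariant under $\tau\mapsto1/\tau$, which is the claim. Since $\sigma+\frac\tau2=\frac1{2\tau}$, two applications of \eqref{eq:square} give
\[
(\W^\tau_\psi)^2*G_\sigma=G_{1/(2\tau)}*F_\tau=\tau^{-d}G_{1/(2\tau)}*F_{1/\tau}=\tau^{-d}\big(\W_\psi^{1/\tau}\big)^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:L1}
In the setting of Proposition~\ref{prop:reciprocity}, every bounded measurable function $b$ satisfies
\begin{equation}\label{eq:localL2}
\int_\Rdd|b\,\W^\tau_\psi|\,\d z\le\tau^{-d/2}\,\big\||b|^2*G_\sigma\big\|_\infty^{1/2}\,\|\psi\|^2 .
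\end{equation}
In particular,
\begin{equation}\label{eq:L1}
\|\W^\tau_\psi\|_1\le\tau^{-d/2}\|\psi\|^2,\qquad0<\tau\le1 .
\end{equation}
\end{corollary}

\begin{proof}
The Cauchy--Schwarz inequality and Proposition~\ref{prop:reciprocity} give the pointwise bound
\[
|b\,\W^\tau_\psi|*G_\sigma\le\tau^{-d/2}\,(|b|^2*G_\sigma)^{1/2}\,\W_\psi^{1/\tau}.
\]
It remains to integrate over phase space.
\end{proof}

\begin{remark}
In dual form, bounds for $\|\W^\tau_\psi\|_1$ go back to Berger and Coburn \cite{BC94}. Expanding $G_\tau$ in the functions $\W_{\varphi_k}$ and using the triangle inequality gives the constant $\tau^{-d}$. We show in \S\ref{sec:random} that its square root in \eqref{eq:L1} is optimal up to a universal factor.
\end{remark}

\subsection{Spectrogram densities}
The densities \eqref{eq:muN} can be written as
\begin{equation}\label{eq:QN}
\mu^N_\psi=Q_N(L)\W_\psi,\qquad Q_N(t)=\e^{-t}\sum_{j<N}\frac{t^j}{j!}.
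\end{equation}
By \cite[Theorem~1]{K19} they satisfy
\begin{equation}\label{eq:keller}
\mu^N_\psi(z)=(2\pi\eps)^{-d}\sum_{|k|<N}(-1)^{|k|}c_{N,|k|}\,|\langle T_z\varphi_k,\psi\rangle|^2
\end{equation}
with $c_{N,j}=\sum_{n=j}^{N-1}2^{-n}\binom{d-1+n}{d-1+j}$. Extending this sum to infinity shows that $0\le c_{N,j}\le2^d$. By \eqref{eq:orth} and \eqref{eq:keller}, the map $\psi\mapsto\mu^N_\psi$ is continuous from $L^2$ to $L^1\cap L^\infty$. By \eqref{eq:muN}, the integral of $\mu_\psi^N$ is $\|\psi\|^2$.

\section{The error constant}\label{sec:constant}

The remainder of the expansion is a derivative of an average of the functions $\W^\tau_\psi$. Indeed,
\[
1-Q_N(t)=\frac{t^N}{(N-1)!}\int_0^1\tau^{N-1}\e^{-\tau t}\,\d\tau ,
\]
and Fourier transformation gives
\begin{equation}\label{eq:remainder}
\W_\psi=\mu^N_\psi+\frac{L^N}{N!}\,r^N_\psi,\qquad r^N_\psi=N\int_0^1\tau^{N-1}\W^\tau_\psi\,\d\tau .
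\end{equation}
If $\psi\in\Sc(\Rd)$, then all these terms are Schwartz functions, and $\Err_N(a,\psi)$ is defined for every tempered distribution $a$.

\begin{theorem}\label{thm:explicit}
Let $\eps>0$, and let $1\le N\le M$ be integers with $2M>d$. Let $a$ be a real tempered distribution on $\Rdd$ with $\Delta^ja\in L^\infty$ for $N\le j\le M$. Then
\[
|\Err_N(a,\psi)|\le\Bigg(\sum_{j=N}^{M-1}\frac{\eps^j\|\Delta^ja\|_\infty}{4^j\,j!}+\frac{2M}{2M-d}\,\frac{\eps^M\|\Delta^Ma\|_\infty}{4^M\,M!}\Bigg)\|\psi\|^2
\]
for all $\psi\in\Sc(\Rd)$. If in addition $a\in L^\infty$, then $\op(a)$ is bounded and the estimate holds for all $\psi\in L^2(\Rd)$.
\end{theorem}

\begin{proof}
By \eqref{eq:muN} and \eqref{eq:remainder},
\[
\Err_N(a,\psi)=\sum_{j=N}^{M-1}\frac1{j!}\int_\Rdd(L^ja)\,\H_\psi\,\d z+\frac1{M!}\int_\Rdd(L^Ma)\,r^M_\psi\,\d z .
\]
We have $\|\H_\psi\|_1=\|\psi\|^2$, and \eqref{eq:L1} implies
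\[
\|r^M_\psi\|_1\le M\int_0^1\tau^{M-1-d/2}\,\d\tau\;\|\psi\|^2=\frac{2M}{2M-d}\,\|\psi\|^2 .
\]
This proves the estimate. For bounded $a$, the quadratic form $\psi\mapsto\int a\mu^N_\psi$ is bounded on $L^2$. Hence so is the form of $\op(a)$, and the estimate extends by density.
\end{proof}

The leading term cannot be improved for any symbol. To state this, we write $\Err_N(a)$ for the supremum of $|\Err_N(a,\psi)|$ over all normalized $\psi\in\Sc(\Rd)$.

\begin{corollary}\label{cor:iff}
Let $a$ be a real tempered distribution that does not depend on $\eps$. If $2N>d$, then
\[
\frac{\|\Delta^Na\|_\infty}{4^NN!}\le\sup_{0<\eps\le1}\frac{\Err_N(a)}{\eps^N}\le\frac{2N}{2N-d}\,\frac{\|\Delta^Na\|_\infty}{4^NN!},
\]
where the norm is infinite if $\Delta^Na\notin L^\infty$. For arbitrary $d$ and $N$, under the hypotheses of Theorem~\ref{thm:explicit},
\[
\lim_{\eps\to0}\frac{\Err_N(a)}{\eps^N}=\frac{\|\Delta^Na\|_\infty}{4^NN!}.
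\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:explicit} gives the upper bounds. For Gaussian wave packets, \eqref{eq:remainder} yields
\[
\eps^{-N}\Err_N(a,g_z)=\frac{(-1)^N}{4^NN!}\,(\Delta^Na*r^N_{g_0})(z),\qquad r^N_{g_0}=N\int_0^1\tau^{N-1}G_{1+\tau}\,\d\tau .
\]
As $\eps\to0$, the convolution tends to $\Delta^Na$ in the sense of distributions. The $L^\infty$ norm is lower semicontinuous under this convergence, so that
\[
\liminf_{\eps\to0}\eps^{-N}\Err_N(a)\ge\frac{\|\Delta^Na\|_\infty}{4^NN!}.\qedhere
\]
\end{proof}

For $N=2$ and $d\le3$ we obtain \eqref{eq:intro1}.

\begin{remark}
The explicit constants allow us to optimize the order for analytic symbols. Suppose that $\|\Delta^ja\|_\infty\le A\,(2j)!\,\varrho^{-2j}$ for all $j\ge0$, and that $N=\lfloor\varrho^2/\eps\rfloor\ge d$. Stirling's formula gives $(2N)!/(4^NN!)\le\sqrt2\,(N/\e)^N$. Theorem~\ref{thm:explicit} with $M=N$ then yields
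\[
\Err_N(a)\le2\sqrt2\,A\,\e^{-N}\le8A\,\e^{-\varrho^2/\eps}.
\]
\end{remark}

\section{Examples and lower bounds}\label{sec:examples}

We now measure the error on classes of symbols. For integers $s\ge0$ let $|a|_s=\max_{|\alpha|=s}\|\partial^\alpha a\|_\infty$. For other $s>0$ let $|a|_s$ be the largest H\"older seminorm of exponent $s-\lfloor s\rfloor$ among the derivatives of order $\lfloor s\rfloor$. We set $\|a\|_{C^s}=\|a\|_\infty+|a|_s$. The constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ depend only on $d$ and on the orders of smoothness involved, and never on $\eps$, $N$, or $\delta$. Recall that $|a|_r\lesssim\|a\|_{C^s}$ for $0\le r\le s$.

\begin{definition}
For $\delta\ge0$ let $\Pd_\delta$ be the set of real $\nu\in L^1(\Rdd)$ with $\int\nu=1$ and $\|\nu\|_1\le1+2\delta$. For $s>0$ we define
\begin{align*}
D_s(\psi,\nu)&=\sup\Big\{\Big|\langle\psi,\op(a)\psi\rangle-\int a\,\nu\Big|\;:\;a\in\Sc(\Rdd)\text{ real},\ \|a\|_{C^s}\le1\Big\},\\
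E_s(\eps,\delta)&=\sup_{\|\psi\|=1}\;\inf_{\nu\in\Pd_\delta}D_s(\psi,\nu).
\end{align*}
\end{definition}

The set $\Pd_\delta$ consists exactly of the densities \eqref{eq:difference}, that is, of the normalized densities whose negative part has mass at most $\delta$.

We shall often reduce to $\eps=1$ by \emph{rescaling}. This replaces $\psi$ by $\eps^{d/4}\psi(\sqrt\eps\,\cdot)$, the symbol $a$ by $a(\sqrt\eps\,\cdot)$, and a density $\nu$ by $\eps^d\nu(\sqrt\eps\,\cdot)$. It preserves expectation values and $L^1$ norms, respects the definitions of $\W_\psi$ and $\mu^N_\psi$, and multiplies $|a|_s$ by $\eps^{s/2}$.

\subsection{Gaussian superpositions}
For $\eps=1$, a Gaussian integral shows that the rank one operator $\phi\mapsto\langle g_0,\phi\rangle g_w$ has the Weyl symbol
\begin{equation}\label{eq:Aw}
A_w(z)=2^d\exp\!\big(-|z-\tfrac w2|^2+\i\,\Omega(z,w)\big).
\end{equation}
These symbols hardly overlap when $w$ runs through a lattice, while all the operators act on the same vector $g_0$.

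\begin{lemma}\label{lem:lattice}
Let $0<\eps\le1$ and $\delta\ge0$. Then $E_s(\eps,\delta)=\infty$ for $0<s\le d$, and
\[
E_s(\eps,\delta)\gtrsim\eps^{s/2}(1+\delta)^{1-s/d}\qquad\text{for }s>d .
\]
\end{lemma}

\begin{proof}
We first work with $\eps=1$. Let $(c_w)_{w\in\Z^{2d}}$ be real and finitely supported. The average of $\|\sum\pm c_wg_w\|^2$ over all choices of signs is $\sum c_w^2$. For some choice, the symbol $A=\sum\pm c_wA_w$ therefore satisfies $\|\op(A)\|^2\ge\sum c_w^2$. The real and imaginary parts of $A$ quantize to self-adjoint operators of finite rank. Hence one of these two parts, which we call $a$, and a normalized $\psi$ satisfy
\begin{equation}\label{eq:big}
|\langle\psi,\op(a)\psi\rangle|\ge\tfrac12\Big(\sum_wc_w^2\Big)^{1/2}.
\end{equation}
Since $|\partial^\alpha A_w(z)|\lesssim(1+|w|)^{|\alpha|}\e^{-|z-w/2|^2/2}$, we also have
\begin{equation}\label{eq:small}
|a|_k\lesssim\max_w|c_w|(1+|w|)^k,\qquad k=0,1,2,\ldots
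\end{equation}

Let $R\ge2$, and choose $c_w=(1+|w|)^{-d}$ for $|w|\le R$ and $c_w=0$ otherwise. Then $\|a\|_{C^d}\lesssim1$, so that $|\int a\nu|\lesssim1+\delta$ for all $\nu\in\Pd_\delta$. The right hand side of \eqref{eq:big}, however, is $\gtrsim(\log R)^{1/2}$. Rescaling to the given $\eps$ and letting $R\to\infty$ proves the first assertion.

Next choose $c_w=1$ for $|w|\le R$ and $c_w=0$ otherwise. The right hand side of \eqref{eq:big} is now $\gtrsim R^d$. By \eqref{eq:small} and interpolation, $\|a\|_\infty\lesssim1$ and $|a|_s\lesssim R^s$. Take $R=C(1+\delta)^{1/d}$ with a sufficiently large $C=C(d)$. Then
\[
\Big|\langle\psi,\op(a)\psi\rangle-\int a\,\nu\Big|\gtrsim R^d\qquad\text{for all }\nu\in\Pd_\delta .
\]
The rescaled symbol $a(\cdot/\sqrt\eps)$ has $C^s$ norm $\lesssim\eps^{-s/2}R^s$. Hence $E_s(\eps,\delta)\gtrsim\eps^{s/2}R^{d-s}$.
\end{proof}

In particular, the condition $2M>d$ of Theorem~\ref{thm:explicit} is necessary. For $d\ge4$ the error of $\mu_\psi$ cannot be bounded by the derivatives of $a$ up to order four.

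\subsection{Hermite functions}
For small $\delta$, a stronger obstruction comes from nonnegative symbols with a negative expectation value.

\begin{lemma}\label{lem:hermite}
Let $0<\eps\le1$, $0\le\delta\le1$, and $s>\max(d,4)$. Then
\[
E_s(\eps,\delta)\gtrsim\eps^{s/2}(\delta+\eps^2)^{1-s/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $\eps\le h\le\frac12$. Put $u(z)=h|z|^2/\eps$ and $n=\lceil d/(2h)\rceil$, and choose $k\in\N^d$ with $|k|=n$. In one dimension, $\W_{\varphi_j}(z)=(-1)^jG_1(z)L_j(2|z|^2/\eps)$ with the Laguerre polynomial $L_j$, see \cite[\S1.9]{F89}. Together with $\int_0^\infty\e^{-tx}L_j(x)\,\d x=(t-1)^j/t^{j+1}$ this gives
\[
\Lambda(\beta):=\int_\Rdd\e^{-\beta u}\,\W_{\varphi_k}\,\d z=\frac{(1-\beta h)^n}{(1+\beta h)^{n+d}}.
\]
Since $nh\le d$ and $h\le\frac12$, we have $\Lambda(1)\gtrsim1$, and $u_0=-\Lambda'(1)/\Lambda(1)$ satisfies $|u_0|\lesssim1$. The symbol $a=(u-u_0)^2\e^{-u}$ is nonnegative, with $\|a\|_\infty\le C$ and $\|a\|_{C^s}\lesssim(h/\eps)^{s/2}$. Its expectation value is
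\begin{align*}
\langle\varphi_k,\op(a)\varphi_k\rangle&=\Lambda''(1)+2u_0\Lambda'(1)+u_0^2\Lambda(1)=\Lambda(1)\,(\log\Lambda)''(1)\\
&=\Lambda(1)\,h^2\left(\frac d{(1+h)^2}-\frac{4nh}{(1-h^2)^2}\right)\le-ch^2,
\end{align*}
because $4nh\ge2d$. Here $c,C>0$ depend only on $d$. On the other hand, $\int a\nu\ge-C\delta$ for all $\nu\in\Pd_\delta$.

Fix $B\ge1$ with $cB^2\ge2C$, and set $h=B(\delta+\eps^2)^{1/2}\ge\eps$. If $h\le\frac12$, we conclude that $E_s(\eps,\delta)\gtrsim h^2(\eps/h)^{s/2}$, as claimed. Otherwise $\delta+\eps^2\asymp1$, and Lemma~\ref{lem:lattice} applies.
\end{proof}

\subsection{Random states}\label{sec:random}
The last example is not needed later. It shows that \eqref{eq:L1} has the correct dependence on the dimension.

\begin{proposition}
For all $d\ge1$ and $0<\tau<1$ we have
\[
\sup_{\|\psi\|=1}\|\W^\tau_\psi\|_1\ge\tfrac19\,\tau^{-d/2}.
\]
\end{proposition}

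\begin{proof}
Let $0<\kappa<1$ and $\psi=(1-\kappa)^{d/2}\sum_k\kappa^{|k|/2}\gamma_k\varphi_k$ with independent standard complex Gaussians $\gamma_k$. Then $\psi$ is almost surely a Schwartz function and $\Ex\|\psi\|^2=1$. By Mehler's formula, $\Ex\W_\psi=G_\theta$ with $\theta=\frac{1+\kappa}{1-\kappa}$.

Apply Wick's formula to \eqref{eq:quartic} for the translates of $\psi$. One of the two pairings gives the function
\[
\Phi_\tau(z)=\int_\Rdd G_\theta(z+u)G_\theta(z-u)G_{\tau/2}(u)\,\d u=(2\pi\eps(\theta+\tau))^{-d}\,G_{\theta/2}(z),
\]
and the other one arises from it by exchanging $x$ and $y$. Hence $\Ex F_\tau=\Phi_\tau+\tau^{-d}\Phi_{1/\tau}$, and \eqref{eq:square} implies
\[
\Ex(\W^\tau_\psi)^2\ge\tau^{-d}\,G_{\tau/2}*\Phi_{1/\tau}=\tau^{-d}\left(\frac{\theta+\tau}{\theta+1/\tau}\right)^dG_{\theta+\tau}^2 .
\]
For fixed $z$, the variable $X=\W^\tau_\psi(z)$ is quadratic in the Gaussians. Thus $(\Ex X^4)^{1/4}\le3(\Ex X^2)^{1/2}$ by hypercontractivity \cite[Chapter~5]{Ja97}, and H\"older's inequality gives $\Ex|X|\ge\frac19(\Ex X^2)^{1/2}$. We integrate over $z$ and let $\theta\to\infty$.
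\end{proof}

\section{Convergence of the expansion}\label{sec:expansion}

\subsection{Frequency cutoffs}
In this subsection $\eps=1$. Fix a real radial function $\chi\in C^\infty(\Rdd)$ that equals one for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $R>0$ let $S_R=\chi(D/R)$, where $D=-\i\nabla$. We use the standard Jackson and Bernstein estimates: $|S_Ra|_s\lesssim|a|_s$ and, for integers $k\ge0$,
\begin{equation}\label{eq:JB}
\begin{aligned}
|a-S_Ra|_k&\lesssim R^{k-s}|a|_s&&\text{if }k\le s,\\
|S_Ra|_k&\lesssim R^{k-s}|a|_s&&\text{if }k\ge s.
\end{aligned}
\end{equation}
If $\widehat b$ is supported in $|\xi|\le2R$, then Bernstein's inequality in each variable gives
\begin{equation}\label{eq:bernstein}
\|\Delta b\|_\infty\le8dR^2\|b\|_\infty .
\end{equation}

The next lemma applies to multipliers that are smooth only at the unit scale. Such multipliers need not be bounded on $L^1$, and so we use the local $L^2$ form \eqref{eq:localL2} of Corollary~\ref{cor:L1}.

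\begin{lemma}\label{lem:multiplier}
Let $\|\psi\|=1$ and $R\ge1$, and let $m$ be a real, even, smooth function with $\|m\|_{C^{2d}}\le1$. Then
\begin{equation}\label{eq:low}
\|S_R\,m(D)\W_\psi\|_1\lesssim R^d .
\end{equation}
Moreover, for $s>d$ and $a\in\Sc(\Rdd)$,
\begin{equation}\label{eq:high}
\Big|\int_\Rdd(a-S_Ra)\;m(D)\W_\psi\,\d z\Big|\lesssim R^{d-s}|a|_s .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau=1/(2R^2)$, so that $\sigma\asymp R^2$ in Corollary~\ref{cor:L1}. The function $n(\xi)=\chi(\xi/R)\,m(\xi)\,\e^{\tau|\xi|^2/4}$ is supported in $|\xi|\le2R$ and satisfies $\|n\|_{C^{2d}}\lesssim1$. Let $K$ be the convolution kernel of $n(D)$. It is real and even, and $S_R\,m(D)\W_\psi=K*\W^\tau_\psi$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{eq:tail}
\int_{|z|>R}|K|\,\d z\lesssim R^{-d}\,\big\||z|^{2d}K\big\|_2\lesssim R^{-d}\,\|\Delta^dn\|_2\lesssim1 .
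\end{equation}
Let $\|f\|_\infty\le1$ and $b=K*f$. Given a ball $B$ of radius $R$, split $f$ into its parts inside and outside the concentric ball of radius $2R$. The inner part contributes to $b$ a function of $L^2$ norm $\lesssim R^d$, since $n$ is bounded. The contribution of the outer part is $\lesssim1$ on $B$, by \eqref{eq:tail}. Thus the mean of $|b|^2$ over every ball of radius $R$ is $\lesssim1$, and consequently $|b|^2*G_\sigma\lesssim1$. Now \eqref{eq:localL2} gives
\[
\Big|\int f\,(K*\W^\tau_\psi)\Big|=\Big|\int b\,\W^\tau_\psi\Big|\lesssim R^d,
\]
which proves \eqref{eq:low}.

Put $R_j=2^jR$ and $a_j=(S_{2R_j}-S_{R_j})a$. Then $a-S_Ra=\sum_{j\ge0}a_j$ in $L^2$. We have $a_j=S_{4R_j}a_j$ and $\|a_j\|_\infty\lesssim R_j^{-s}|a|_s$. By \eqref{eq:low}, the contribution of $a_j$ to \eqref{eq:high} is $\lesssim R_j^{d-s}|a|_s$, and these bounds can be summed because $s>d$.
\end{proof}

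By \eqref{eq:QN} we have $\mu^N_\psi=m_N(D)\W_\psi$ with $m_N(\xi)=Q_N(|\xi|^2/4)$. These multipliers are smooth at the unit scale, uniformly in $N$.

\begin{lemma}\label{lem:mN}
For every multi-index $\alpha$ there is a constant $C_\alpha$, independent of $N$, such that
\[
|\partial^\alpha m_N(\xi)|\le C_\alpha\min\big(1,\,2^N\e^{-|\xi|^2/10}\big),\qquad\xi\in\Rdd .
\]
For every $f\in\Sc(\Rdd)$ we have $m_N(D)f\to f$ in $\Sc(\Rdd)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $\zeta=\xi+\i\eta\in\C^{2d}$, the number $t=\frac14\sum_j\zeta_j^2$ satisfies $|t|\le\frac14(|\xi|^2+|\eta|^2)$ and $\Re t=\frac14(|\xi|^2-|\eta|^2)$. Since $\sum_{j<N}|t|^j/j!\le\min(\e^{|t|},2^N\e^{|t|/2})$, the entire extension of $m_N$ obeys
\[
|m_N(\zeta)|\le\e^{|\eta|^2/2}\min\big(1,\,2^N\e^{-|\xi|^2/8}\big).
\]
Cauchy's estimates on unit polydiscs give the first assertion. The second one follows from the first, since $m_N\to1$ locally uniformly on $\C^{2d}$.
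\end{proof}

\subsection{The rate of convergence}

\begin{theorem}\label{thm:rate}
Let $s>d$. For all $0<\eps\le1$ and $N\ge1$,
\[
\sup_{\|\psi\|=1}D_s(\psi,\mu^N_\psi)\asymp\eps^{\min(N,s/2)}\,N^{-(s-d)/2},\qquad\sup_{\|\psi\|=1}\|\mu^N_\psi\|_1\asymp N^{d/2}.
\]
For $0<s\le d$ the first supremum is infinite.
\end{theorem}

\begin{proof}
Let $\|\psi\|=1$. We begin with the $L^1$ norm, for which we may take $\eps=1$. With $R_j=2^{j+2}\sqrt N$ we have
\[
\mu^N_\psi=S_{R_0}m_N(D)\W_\psi+\sum_{j\ge0}S_{4R_j}m_{N,j}(D)\W_\psi,
\]
where $m_{N,j}(\xi)=\big(\chi(\xi/2R_j)-\chi(\xi/R_j)\big)m_N(\xi)$. On the support of $m_{N,j}$ we have $|\xi|^2\ge R_j^2\ge16N$, so that $\|m_{N,j}\|_{C^{2d}}\lesssim\e^{-R_j^2/20}$ by Lemma~\ref{lem:mN}. Hence \eqref{eq:low} gives
\begin{equation}\label{eq:mass}
\|\mu^N_\psi\|_1\lesssim R_0^d+\sum_{j\ge0}R_j^d\,\e^{-R_j^2/20}\lesssim N^{d/2}.
\end{equation}

Next let $2N\ge s>d$, still with $\eps=1$. We split the symbol at the frequency $R=\max\big(1,\sqrt{N/(2\e d)}\big)$. By \eqref{eq:high}, applied to a fixed multiple of $1-m_N$,
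\[
|\Err_N(a-S_Ra,\psi)|\lesssim R^{d-s}|a|_s .
\]
Let $\ell=\lceil s/2\rceil\le N$. From \eqref{eq:JB} and \eqref{eq:bernstein} we obtain
\[
\|\Delta^NS_Ra\|_\infty\le(8dR^2)^{N-\ell}\,\|\Delta^\ell S_Ra\|_\infty\lesssim(8dR^2)^NR^{-s}|a|_s .
\]
We apply Theorem~\ref{thm:explicit} with $M=N$ and note that $2N/(2N-d)\le d+1$. This yields
\[
|\Err_N(S_Ra,\psi)|\lesssim\frac{(2dR^2)^N}{N!}\,R^{-s}|a|_s\le\e^{2d}R^{-s}|a|_s ,
\]
where we used $N!\ge(N/\e)^N$ in the case $R>1$. Adding both parts and rescaling, we arrive at
\begin{equation}\label{eq:rate}
|\Err_N(a,\psi)|\lesssim\eps^{s/2}N^{-(s-d)/2}|a|_s,\qquad2N\ge s .
\end{equation}

For the finitely many $N$ with $2N<s$ we compare with $\mu^\ell_\psi$. Since $2(\ell-1)<s$,
\[
|\Err_N(a,\psi)|\le|\Err_\ell(a,\psi)|+\sum_{j=N}^{\ell-1}\frac{\|L^ja\|_\infty}{j!}\lesssim\eps^N\|a\|_{C^s}.
\]
The matching lower bound for these $N$ is obtained with $a(z)=\e^{-|z|^2}$ and $\psi=g_0$. Indeed, $a$ and $\W_{g_0}$ have positive Fourier transforms and $1-Q_N(t)\ge\e^{-t}t^N/N!$, so that Plancherel's theorem gives $\Err_N(a,g_0)\gtrsim\eps^N$.

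The remaining claims follow from Lemma~\ref{lem:lattice}. The number $\delta_N=\sup_\psi\|\mu^N_\psi\|_1\ge1$ does not depend on $\eps$, and $\mu^N_\psi\in\Pd_{\delta_N}$. Thus $\sup_\psi D_s(\psi,\mu^N_\psi)\ge E_s(\eps,\delta_N)$, which is infinite for $s\le d$. For $s>d$ we get
\[
\sup_\psi D_s(\psi,\mu^N_\psi)\gtrsim\eps^{s/2}\,\delta_N^{1-s/d}.
\]
Together with \eqref{eq:mass}, this shows that \eqref{eq:rate} is sharp. Together with the upper bounds for the error at $\eps=1$, it shows that $\delta_N\gtrsim N^{d/2}$.
\end{proof}

\subsection{Strong convergence}
The multipliers $m_N$ approximate indicator functions of large balls, and spherical summation does not converge on all of $L^p$ for $p\ne2$. On Wigner functions there is no such restriction. For $p<2$ our argument is of a type familiar from the theory of modulation spaces \cite[Chapter~11]{G01}.

\begin{theorem}\label{thm:strong}
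Let $\eps>0$, $\psi\in L^2(\Rd)$, and $1\le p\le\infty$. Then $\|\mu^N_\psi-\W_\psi\|_p\to0$ as $N\to\infty$ if and only if $\W_\psi\in L^p(\Rdd)$. In particular, the convergence is uniform for every $\psi$.
\end{theorem}

\begin{proof}
The condition is necessary because $\mu^N_\psi\in L^p$. For the converse let $\eps=1$ and $\psi\ne0$. The case $p=2$ follows from Plancherel's theorem and dominated convergence. By \eqref{eq:keller}, the bound $c_{N,j}\le2^d$, and Bessel's inequality,
\[
\|\mu^N_\psi-\mu^N_\phi\|_\infty\le\pi^{-d}\,\|\psi-\phi\|\,(\|\psi\|+\|\phi\|).
\]
Uniform convergence holds for Schwartz functions $\phi$ by Lemma~\ref{lem:mN}, and hence for all $\psi$. H\"older's inequality now covers $2\le p\le\infty$.

Let $1\le p<2$ and $\W_\psi\in L^p$. Write $V\phi(x)=\langle g_x,\phi\rangle$, and choose $\gamma\in\Sc(\Rd)$ with $\langle\psi_-,\gamma\rangle=1$. By \eqref{eq:orth} and \eqref{eq:parity},
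\begin{align*}
|V\psi(x)|&=(2\pi)^{-d}\Big|\int_\Rdd\langle T_z\psi_-,\psi\rangle\langle g_x,T_z\gamma\rangle\,\d z\Big|\\
&\le2^{-d}\int_\Rdd|\W_\psi(\tfrac z2)|\,|V\gamma(x-z)|\,\d z .
\end{align*}
Hence $V\psi\in L^p\cap L^2$.

For $F\in L^2(\R^{4d})$ let $\mathcal AF$ be the Weyl symbol of $V^*FV$, where $F$ acts as an integral operator on $L^2(\Rdd)$. Since $V^*V=(2\pi)^d$, the Hilbert--Schmidt identity shows that the maps $(1-m_N(D))\mathcal A$ are uniformly bounded from $L^2$ to $L^2$. For integrable $F$ we have
\[
\mathcal AF=\iint F(x,y)\,\omega(x,y)\,A_{x-y}(\cdot-y)\,\d x\,\d y
\]
with $|\omega|=1$ and the symbols \eqref{eq:Aw}. These symbols are translates and modulations of one Gaussian. By Lemma~\ref{lem:mN}, the functions $(1-m_N(\xi+\eta))\e^{-|\xi|^2/4}$ of $\xi$ are bounded in $\Sc(\Rdd)$, uniformly in $\eta$ and $N$. Therefore $\|(1-m_N(D))A_w\|_1\lesssim1$, and our maps are also uniformly bounded from $L^1$ to $L^1$.

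By the Riesz--Thorin theorem they are uniformly bounded from $L^p$ to $L^p$. They tend to zero on every $F\in C_c^\infty$, because then $\mathcal AF\in\Sc(\Rdd)$. Hence they tend to zero on every $F\in L^p$. It remains to choose $F(x,y)=V\psi(x)\overline{V\psi(y)}$, for which $\mathcal AF=(2\pi)^{3d}\W_\psi$.
\end{proof}

\section{Optimal phase space densities}\label{sec:optimal}

Theorem~\ref{thm:rate} matches the lower bound of Lemma~\ref{lem:lattice} for large weights. For small weights we use the Fefferman--Phong inequality \cite{FP78} in the form due to Bony \cite{Bo99} and to Lerner and Morimoto \cite{LM07}: for $\eps=1$ there is a constant $C=C(d)$ such that every real $b\in\Sc(\Rdd)$ and every normalized $\psi$ satisfy
\begin{equation}\label{eq:FP}
\langle\psi,\op(b)\psi\rangle\ge\inf b-C\max_{4\le|\alpha|\le2d+5}\|\partial^\alpha b\|_\infty .
\end{equation}
We need it in a dual formulation.

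\begin{lemma}\label{lem:dual}
Let $\eps=1$ and $\|\psi\|=1$. There is a probability measure $\rho$ on $\Rdd$ such that
\[
\Big|\int a\,\W_\psi-\int a\,\d\rho\Big|\lesssim|a|_4
\]
for all real $a\in\Sc(\Rdd)$ whose Fourier transform is supported in $|\xi|\le2$.
\end{lemma}

\begin{proof}
Let $a$ be any real Schwartz function and $b=Q_2(L)a$. The integral formula for $1-Q_2$ gives $\|a-b\|_\infty\le\frac12\|L^2a\|_\infty$. Since $Q_2(L)$ is convolution with a Schwartz function, $|b|_k\lesssim|a|_4$ for $k\ge4$. Thus \eqref{eq:FP} implies
\[
\int a\,\mu^2_\psi=\langle\psi,\op(b)\psi\rangle\ge\inf a-C'|a|_4 .
\]
Let $\mathcal M$ be the weak-$*$ compact convex set of positive measures of mass at most one, and let $\mathcal B$ be the convex set of real Schwartz functions with $|a|_4\le1$. Schwartz functions vanish at infinity, so that $\min_{\rho\in\mathcal M}\int a\,\d\rho=\inf a$. The minimax theorem \cite{S58} gives
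\[
\min_{\rho\in\mathcal M}\,\sup_{a\in\mathcal B}\Big(\int a\,\d\rho-\int a\,\mu^2_\psi\Big)=\sup_{a\in\mathcal B}\Big(\inf a-\int a\,\mu^2_\psi\Big)\le C'.
\]
By symmetry and homogeneity, a minimizer $\rho$ satisfies $|\int a\,\d\rho-\int a\,\mu^2_\psi|\le C'|a|_4$ for all real Schwartz functions. Testing with $\chi(\cdot/R)$ and letting $R\to\infty$ shows that $\rho$ has mass one. Finally, if $\widehat a$ is supported in $|\xi|\le2$, then $|\Err_2(a,\psi)|\lesssim|a|_4$ by Theorem~\ref{thm:explicit} and \eqref{eq:bernstein}.
\end{proof}

We now spend the admissible negative mass on making the low frequencies of $\rho$ exact.

\begin{theorem}\label{thm:optimal}
Let $0<\eps\le1$ and $\delta\ge0$. Then $E_s(\eps,\delta)=\infty$ for $0<s\le d$. For $s>d$,
\[
E_s(\eps,\delta)\asymp
\begin{cases}
\eps^{s/2},&\delta\le1\text{ and }s\le4,\\
\eps^{s/2}\,(\delta+\eps^2)^{1-s/4},&\delta\le1\text{ and }s>4,\\
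\eps^{s/2}\,\delta^{1-s/d},&\delta\ge1 .
\end{cases}
\]
For $\delta\le1$, each state has one smooth density in $\Pd_\delta$ that satisfies the upper bound for all $s>d$ simultaneously.
\end{theorem}

\begin{proof}
All lower bounds are contained in Lemmas~\ref{lem:lattice} and~\ref{lem:hermite}.

Let $s>d$, $\delta\le1$, and $\|\psi\|=1$. We work in rescaled variables and take $\rho$ from Lemma~\ref{lem:dual}. For a real Schwartz function $b$ we apply this lemma to $S_1b$. We estimate the integral of $b-S_1b$ against $\W_\psi$ by \eqref{eq:high}, and its integral against $\rho$ by \eqref{eq:JB}. This gives
\begin{equation}\label{eq:rho}
\Big|\int b\,\W_\psi-\int b\,\d\rho\Big|\lesssim|S_1b|_4+|b|_s\lesssim
\begin{cases}|b|_s,&s\le4,\\ |b|_4+|b|_s,&s>4.\end{cases}
\end{equation}
If $\delta<\eps^2$, we choose $\nu_0=\rho$. In the original variables, \eqref{eq:rho} bounds its error by a constant times $\eps^{\min(s/2,2)}\|a\|_{C^s}$, as required.

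If $\eps^2\le\delta\le1$, we consider $v_\lambda=S_\lambda(\W_\psi-\rho)$ for $0<\lambda\le1$. By Lemma~\ref{lem:dual} and \eqref{eq:JB},
\[
\Big|\int a\,v_\lambda\Big|\lesssim|S_\lambda a|_4\lesssim\min\big(\lambda^4\|a\|_\infty,\,|a|_4\big)
\]
for all real Schwartz functions $a$. The first bound shows that $\|v_\lambda\|_1\le C_1\lambda^4$ with $C_1=C_1(d)\ge1$. The second one, tested with $\chi(\cdot/R)$, shows that $\int v_\lambda=0$. We choose
\[
\lambda=(\delta/C_1)^{1/4},\qquad\nu_0=\rho+v_\lambda .
\]
Then $\nu_0$ has integral one and total variation at most $1+\delta$. Moreover,
\[
\int a\,\W_\psi-\int a\,\d\nu_0=\int b\,\W_\psi-\int b\,\d\rho\qquad\text{with }b=a-S_\lambda a .
\]
We have $|b|_s\lesssim|a|_s$, and $|b|_4\lesssim\lambda^{4-s}|a|_s$ if $s>4$. By \eqref{eq:rho}, the error in the original variables is $\lesssim\eps^{s/2}|a|_s$ for $s\le4$, and it is $\lesssim\eps^{s/2}\delta^{1-s/4}|a|_s$ for $s>4$. These are the required bounds.

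In both cases we return to the original variables and convolve $\nu_0$ with a centered Gaussian probability density of width $\e^{-1/\eps}$. The result is a smooth element of $\Pd_\delta$ that does not depend on $s$. Since $s>1$, the additional error is $\lesssim\e^{-1/\eps}|a|_1\lesssim\eps^{s/2}\|a\|_{C^s}$.

Finally let $\delta\ge1$. By \eqref{eq:mass} we have $\|\mu^N_\psi\|_1\le C_0N^{d/2}$ with $C_0=C_0(d)$. Put $N=\lfloor(\delta/C_0)^{2/d}\rfloor$. If $2N\ge s$, then $\mu^N_\psi\in\Pd_\delta$, and \eqref{eq:rate} gives the upper bound. Otherwise $\delta\asymp1$, and we use $E_s(\eps,\delta)\le E_s(\eps,1)$.
\end{proof}

\begin{remark}
For $\delta=\eps^\theta$ with $0\le\theta<2$ and $s>\max(d,4)$, the density of Theorem~\ref{thm:optimal} has an error $O(\eps^{\theta+s(2-\theta)/4})$. On Schwartz symbols it is therefore accurate to all orders, uniformly in $\psi$. For $\delta=O(\eps^2)$ the optimal error is of order $\eps^2$, however large $s$ is.
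\end{remark}

\begin{remark}
In contrast to Theorem~\ref{thm:explicit}, we have not tracked the dependence on the dimension in Theorems~\ref{thm:rate} and~\ref{thm:optimal}. The optimal density for $\delta\le1$ is obtained by duality, and we do not provide an algorithm for sampling it. The weight $N^{d/2}$ of $\mu^N_\psi$ refers to its decomposition into positive and negative parts. Sampling the spectrograms in \eqref{eq:keller} separately does not exploit the cancellation between them.
\end{remark}

\end{document}
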